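# Stability of Dirac matter for the whole periodic table and at the critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any number of Dirac electrons in the no-pair model, with any number of static nuclei and a magnetic field. At the physical fine structure constant we prove stability of the second kind for all nuclear charges $Z\le118$, for classical and for ultraviolet-cutoff quantized fields. We also reach the optimal condition $Z\alpha\le 2/(\pi/2+2/\pi)$ in two cases: at the physical $\alpha$ without magnetic field, where it reads $Z\le124$, and for small $\alpha$ with a self-generated field.

## 1. Introduction

Is relativistic matter stable whenever its individual atoms are? Benguria, Loss and Siedentop [BLS] showed that this is very nearly so in the ultrarelativistic Thomas–Fermi–Weizsäcker approximation. We address the question for the many-body Dirac Hamiltonian.

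Let $A\in L^6(\mathbb R^3)$ with $\nabla A\in L^2$, and let $B=\operatorname{curl}A$. Every field of finite energy has such a potential. On $L^2(\mathbb R^3;\mathbb C^4)$ put
$$\Pi=-i\partial+A,\qquad D=\boldsymbol\alpha\cdot\Pi+m\beta,\qquad \Lambda=1_{(0,\infty)}(D),\qquad m\ge0 .$$
The no-pair Hamiltonian is the quadratic form
$$\mathcal H=\sum_{i=1}^ND_i+\alpha\Big(\sum_{i<l}\frac1{|x_i-x_l|}-\sum_{i,j}\frac{Z_j}{|x_i-X_j|}+\sum_{j<k}\frac{Z_jZ_k}{|X_j-X_k|}\Big)$$
on states of finite kinetic energy in $\bigwedge^N\operatorname{ran}\Lambda$. The nuclei have distinct positions $X_1,\dots,X_K$ and charges $Z_j\ge0$. The field energy is $(8\pi\alpha)^{-1}\int|B|^2$. For $A=0$ this is the Brown–Ravenhall model.

### Previous results

For $N=K=1$ and $A=0$, Evans, Perry and Siedentop [EPS] proved that $\mathcal H$ is bounded below if and only if
$$Z\alpha\le\gamma_c:=\frac{2}{\pi/2+2/\pi}=0.90603\ldots$$
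This constant has also been reached for one electron with several nuclei [BE], and for one-electron atoms in external or quantized fields [MS, KM].

For arbitrary $N$ and $K$ at the physical value $\alpha\approx1/137$, the best published ranges known to me are as follows.

| Magnetic field | Previously | This paper |
|---|---|---|
| none | $Z\le88$ (Hoever–Siedentop [HS]) | $Z\le124$, optimal |
| classical | $Z\le56$ (Lieb–Siedentop–Solovej [LSS]) | $Z\le118$ |
| quantized | $Z\le42$ (Lieb–Loss [LL]) | $Z\le118$ |

The two magnetic proofs compare $D$ with the scalar kinetic energy $|\Pi|$ treated in [LY, FLS]. Later constants can improve their numerical output, but this comparison cannot pass $Z\alpha=2/\pi$, that is, $Z=87$.

Lieb, Siedentop and Solovej [LSS, §3] posed the challenge of covering "all physical nuclear charges and the physical value of the fine structure constant". Lieb [L] asked to what extent the magnetic field changes $\gamma_c$.

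### New results

Throughout, $0<\alpha\le1/137$. The constants $c_0,c_1$ and those implied by $O(\cdot)$ are universal. Let $\Omega=\{x:\min_j|x-X_j|<2/m\}$, with $\Omega=\mathbb R^3$ if $m=0$.

**Theorem 1.** If all $Z_j\alpha\le0.8614$, in particular if all $Z_j\le118$, then
$$\mathcal H\ge-c_0mN-5.32\int_\Omega|B|^2 .$$
Since $137/(8\pi)>5.45$, it follows that $\mathcal H+(8\pi\alpha)^{-1}\int|B|^2\ge-c_0mN$.

**Theorem 2.** If all $Z_j\alpha\le\gamma_c$, then
$$\mathcal H\ge-c_0mN-c_1\int|B|^2 .$$

**Corollary 3.**

(a) Brown–Ravenhall matter with charges up to $Z$ is stable if and only if $Z\alpha\le\gamma_c$.

(b) The same is true with an arbitrary classical field and its field energy, provided also $\alpha\le(8\pi c_1)^{-1}$.

(c) For $m>0$ and $Z_j\le118$, the no-pair QED Hamiltonian of [LL] with photon cutoff $k_{\max}$ is bounded below by $-c_0mN-O(k_{\max}^4m^{-3})K$.

Parts (a) and (b) follow from Theorem 2 and [EPS]. Part (c) is proved in §3.4. The range $119\le Z\le124$ with a self-generated field at the physical $\alpha$ remains open. For $m>0$ our lower bound is $-c_0mN$, whereas [LSS] obtain $0$ in their range.

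### Method

For $\psi\in\operatorname{ran}\Lambda$, the function $\Psi(t)=e^{-tD}\psi$ solves $(\partial_t+D)\Psi=0$ on a half-space in $\mathbb R^4$. This replaces the nonlocal constraint by a local, gauge covariant equation. Such first-order equations improve Kato's inequality, as Stein and Weiss observed [SW].

We exploit the equation by adding divergences and completing squares. The divergences are cut off inside Voronoi cells, as in the modified uncertainty principle of [BLS]. The Pauli principle is applied separately at each height $t$.

## 2. Preliminaries

### 2.1 Notation and standard tools

On spinors, $\nabla=i\Pi$, and all spatial derivatives are covariant. We write $(\phi,\phi')=\operatorname{Re}\langle\phi,\phi'\rangle_{\mathbb C^4}$. With $\sigma$ the block-diagonal spin matrices,
$$D^2=\Pi^2+\sigma\cdot B+m^2,\qquad \Pi^2+\sigma\cdot B\ge0.$$

Let $d_j=\frac12\min_{k\ne j}|X_j-X_k|$. For $x$ in the Voronoi cell of $X_j$ and $t\ge0$, write
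$$x-X_j=r\omega,\quad |\omega|=1,\quad R=\sqrt{t^2+r^2},\quad C=\cos\theta=t/R,\quad S=\sin\theta=r/R .$$
Let $\nabla_\omega$ be $r$ times the part of $\nabla$ orthogonal to $\omega$. Put $J=-i\boldsymbol\alpha\cdot\omega$ and $T=-i\boldsymbol\alpha\cdot\nabla_\omega$. Then $J^*=-J$, $J^2=-1$, and
$$D=J\nabla_r+T/r+m\beta,\qquad |T\phi|^2\le2|\nabla_\omega\phi|^2. \tag{1}$$

For $L=r\omega\wedge\Pi$ we have $JT=\sigma\cdot L$ and $(\sigma\cdot L)^2=L^2-\sigma\cdot L+r^2\sigma_\omega B_\omega$, where $\sigma_\omega=\sigma\cdot\omega$ and $B_\omega=B\cdot\omega$. Hence, on each sphere,
$$\int_{\mathbb S^2}\Big(|\nabla_\omega\phi|^2-|T\phi|^2+(T\phi,J\phi)+r^2(\phi,\sigma_\omega B_\omega\phi)\Big)d\omega=0. \tag{2}$$

We use the magnetic Lieb–Thirring inequalities for Hermitian matrix potentials:
$$\operatorname{Tr}(\Pi^2-V)_-^{1/2}\le\frac{1.456}{16\pi}\int\operatorname{tr}V_+^2,\qquad \operatorname{Tr}(\Pi^2-V)_-\le\frac{1.456}{15\pi^2}\int\operatorname{tr}V_+^{5/2}. \tag{3}$$
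They follow from the one-dimensional operator-valued inequalities by the lifting argument of [LW], which allows magnetic fields. The one-dimensional constants are at most $2$, $1.456$ and $1$ times the semiclassical ones for the exponents $1/2$, $1$ and $\ge3/2$, respectively [HLW, FHJN, LW].

As in [LSS], the unitary $U=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ anticommutes with $D$, so $\Lambda+U\Lambda U^*\le1$. It commutes with $\Pi$ and $\sigma$. If $Q\ge0$ commutes with $U$, then
$$\operatorname{Tr}\Lambda Q\le\tfrac12\operatorname{Tr}Q,\qquad\operatorname{Tr}(\Lambda Q\Lambda)^{1/2}\le2^{-1/2}\operatorname{Tr}Q^{1/2}. \tag{4}$$
For the second bound, write the left side as $\operatorname{Tr}(Q^{1/2}\Lambda Q^{1/2})^{1/2}$, average $\Lambda$ with $U\Lambda U^*$, and use the concavity of $\operatorname{Tr}\sqrt{\cdot}$.

### 2.2 Reduction to one body

Let $\gamma=0.8614$ for Theorem 1 and $\gamma=\gamma_c$ for Theorem 2. Since $\mathcal H$ is affine in each $Z_j$, we may assume that all charges equal $\gamma/\alpha$.

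The Lieb–Yau inequality [LY, Theorem 6], with its free parameter equal to $0.88$, bounds the Coulomb part of $\mathcal H$ below by
$$-\sum_iW(x_i)+\frac{\gamma^2}{8\alpha}\sum_j\frac1{d_j}, \tag{5}$$
where, in the $j$-th cell,
$$W=\frac\gamma r+\begin{cases}\dfrac{\alpha}{2d_j(1-r^2/d_j^2)},&r\le0.88d_j,\\[2mm] (\sqrt{2\gamma\alpha}+\alpha/2)/r,&r>0.88d_j.\end{cases}$$
If $K=1$, take any finite $d_1$, omit the last term of (5), and let $d_1\to\infty$ at the end.

Given radii $0<\ell_j\le d_j$, define over the $j$-th cell
$$w=(R/\ell_j)^{5/2}e^{\frac54(1-R^2/\ell_j^2)}\quad(R<\ell_j),\qquad w=1\quad(R\ge\ell_j),\qquad \chi=1-w^2 .$$
The function $w$ is $C^{1,1}$ and nondecreasing in $R$. At $t=0$,
$$W\le\frac\gamma r+\frac{0.0045}{\ell_j}\,\chi\,1_{\{r<0.43d_j\}}+\frac{0.13\,w^2}r. \tag{6}$$
Indeed:

- For $r<0.43d_j$, we have $W-\gamma/r\le0.0045/d_j\le\min(0.0045/\ell_j,\,0.13/r)$.
- For $0.43\le r/d_j\le0.88$, we have $rW-\gamma\le0.0143$ and $w^2\ge0.112$.
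- For $r>0.88d_j$, we have $rW-\gamma\le0.119$ and $w^2\ge0.927$.

It remains to bound $\operatorname{Tr}\Gamma(D-W)$ from below for $0\le\Gamma\le\Lambda$ with $\operatorname{Tr}\Gamma\le N$. By approximation in the form norm, we may assume that $\Gamma$ has finite rank and that its eigenvectors $\psi$ have compact $D$-spectral support in $(0,\infty)$. Elliptic bootstrapping gives $\operatorname{dom}D^2\subset H^2$. Thus $\Psi(t)=e^{-tD}\psi$ is smooth and exponentially decaying in $t$, with values in $H^2(\mathbb R^3)$. Moreover,
$$0\le\Gamma_t:=e^{-tD}\Gamma e^{-tD}\le\Lambda,\qquad m^2\int_0^\infty\operatorname{Tr}\Gamma_t\,dt\le mN/2 . \tag{7}$$

### 2.3 Two lemmas

The first lemma controls the region away from the nuclei. Put
$$v_*=0.86+2.7C+1.5C^2,\qquad\Phi_*=1.57-0.87C-0.44C^2 .$$

**Lemma 4.** There is a scalar potential $0\le V_t\le13/t^2$ such that, for $\phi\in H^1$,
$$\int w^2|\nabla\phi|^2-\Big(\frac{v_*w^2}{R^2}+\frac{\Phi_*\partial_R(w^2)}R\Big)|\phi|^2\,dx\ \ge\ \langle w\phi,(\Pi^2-V_t)w\phi\rangle. \tag{8}$$
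For every $\tau>0$,
$$\int_0^\infty\operatorname{Tr}(\tau\Pi^2-V_t)_-\,dt\le23.8\,\tau^{-3/2}\sum_j\ell_j^{-1}. \tag{9}$$

*Proof.* Use $\int w^2|\nabla\phi|^2=\int|\nabla(w\phi)|^2+w(\Delta_xw)|\phi|^2$. In a given cell, scale to $\ell_j=1$. For $R\ge1$ take $V_t=v_*/R^2$. For $R<1$, with $\xi=1-R^2$, the resulting potential is
$$v_*+S^2(5+6.25\xi)+\frac\xi{R^2}\big(v_*+5\Phi_*-7.5-1.25S^2\big).$$
The last bracket equals $-0.04-1.65C+0.55C^2<0$, and $v_*+5S^2\le6.4$. So we may take $V_t=6.4+6.25\xi S^2$ there.

The unit half-ball has volume $\pi^2/4$. Under its normalized measure, $\xi$ and $\theta$ are independent. The first three moments are $\frac13,\frac16,\frac1{10}$ for $\xi$; $\frac34,\frac58,\frac{35}{64}$ for $S^2$; and $\frac14,\frac18,\frac5{64}$ for $C^2$.

The second and third moments of $V_t$ are therefore at most $65.1$ and $546$. Those of $v_*\le1.67+3.75C^2$ are at most $7.7$ and $25.5$. By Cauchy–Schwarz, each cell contributes at most
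$$\tfrac{\pi^2}4\sqrt{65.1\cdot546}+\pi^2\sqrt{7.7\cdot25.5}<61.2\,\pi^2$$
to $\iint V_t^{5/2}$. Now apply (3) with four spinor components. ∎

Applying (3) to the spin term $\sigma\cdot B$ at each height would give a divergent $t$-integral. The second lemma avoids this. It is related to the running energy scale of [LLS].

**Lemma 5.** Let $E$ be an orthogonal projection, let $0\le\Gamma_t\le E$ have finite rank, and let $0=u_0<\dots<u_n$. Suppose that the quadratic forms $h_t$ satisfy
$$h_t\ge-Q_k-u_kt^{-2}\quad(0\le k<n),\qquad h_t\ge-u_nt^{-2},$$
with compact $Q_k\ge0$ independent of $t$. Then
$$\int_0^\infty\operatorname{Tr}\Gamma_th_t\,dt\ge-2\sum_{k<n}\sqrt{u_{k+1}-u_k}\;\operatorname{Tr}(EQ_kE)^{1/2}.$$

*Proof.* Let $\mathcal N(t,u)$ count the eigenvalues below $-u/t^2$ of $h_t$ restricted to $\operatorname{ran}\Gamma_t$. Then
$$\operatorname{Tr}\Gamma_th_t\ge-t^{-2}\int_0^{u_n}\mathcal N(t,u)\,du .$$
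For $u_k<u<u_{k+1}$, min–max bounds $\mathcal N(t,u)$ by the number of eigenvalues $q_i$ of $EQ_kE$ that exceed $(u-u_k)/t^2$. Hence $\int_0^\infty t^{-2}\mathcal N(t,u)\,dt\le\sum_i\sqrt{q_i/(u-u_k)}$. Integrate over $u$. ∎

## 3. Proof of Theorem 1

Take $\ell_j=d_j$ and define
$$c=1.1975,\qquad n(C)=0.721+0.413C-0.04C^2,$$
$$M_0=cn/R,\qquad M_1=(cn+0.13)/R,\qquad M=\chi M_0+w^2M_1 .$$
Since $0.721c>0.8614+0.43\cdot0.0045$, (6) gives $W\le M|_{t=0}$. With $\dot\phi:=-D\phi$, set
$$h_t[\phi]=\int 2|\dot\phi|^2+2M(\dot\phi,\phi)+(\partial_tM)|\phi|^2\,dx .$$
Then $h_t[\Psi(t)]=-\frac d{dt}\langle\Psi,(D-M)\Psi\rangle$, so
$$\operatorname{Tr}\Gamma(D-W)\ge\int_0^\infty\operatorname{Tr}\Gamma_th_t\,dt. \tag{10}$$
Both $RM$ and $-R^2\partial_tM$ are at most $1.441$. Completing the square gives
$$h_t\ge\partial_tM-\tfrac12M^2\ge-2.5R^{-2}\ge-2.5t^{-2}. \tag{11}$$
We now prove three further lower bounds for use in Lemma 5.

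### 3.1 Decomposition

For parameters $a,s,b$ define
$$\varepsilon=2-a-s,\qquad\zeta=2-a+b,\qquad\mu=\frac{s-b}2,$$
$$c_t=a+\frac{s\mu}{s+\mu},\qquad c_r=s+\frac{a\mu}{a+\mu},\qquad\nu=\frac{ab}{2(a+\mu)},\qquad\varpi=\nu-\frac{b^2}{4(a+\mu)} .$$
We use the following three choices, with associated thresholds $u_k$.

| $k$ | $a$ | $s$ | $b$ | $\varepsilon$ | $\zeta$ | $c_t\ge$ | $c_r\ge$ | $\nu\le$ | $\varpi\ge$ | $u_k$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 0 | 0.98 | 0.98 | 0.42 | 0.04 | 1.44 | $c$ | $c$ | 0.1634 | 0.1283 | 0 |
| 1 | 1.012 | 0.868 | 0.394 | 0.12 | 1.382 | $c$ | 1.06 | 0.1597 | 0.1285 | 0.0206 |
| 2 | 0.8 | 0.87 | 0 | 0.33 | 1.2 | 1.09 | 1.15 | 0 | 0 | 0.142 |

Let $d=0$ for $k=0$ and $d=0.1375$ for $k=1$, so that $c_r\ge c-d$. Define $P$ by
$$rP=\nu+(c-d)(1-Cn)+dS^2\quad(k=0,1),\qquad rP=1.15S^2\quad(k=2).$$

In $h_t$ we use
$$2\|\dot\phi\|^2\ge a\|\dot\phi\|^2+(s+\varepsilon)\langle\phi,(\Pi^2+\sigma\cdot B)\phi\rangle.$$
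We add (2) integrated against $b\chi\,dr$, and we add $\int\operatorname{div}(\chi P\omega|\phi|^2)=0$. Hardy's inequality justifies the terms singular at $r=0$. Dropping $0.13\,\partial_t(w^2)/R\ge0$, we obtain
$$h_t[\phi]\ge\varepsilon\|\nabla\phi\|^2+\int\big(\phi,[(2-a)\sigma\cdot B+b\chi\sigma_\omega B_\omega]\phi\big)+\int\chi\,\mathcal I+\int\mathcal E . \tag{12}$$
Here, with $y=T\phi/r$,
$$\begin{aligned}\mathcal I={}&a|\dot\phi|^2+s|\nabla\phi|^2+b\big(r^{-2}|\nabla_\omega\phi|^2-|y|^2+r^{-1}(y,J\phi)\big)\\&+2M_0(\dot\phi,\phi)+2P(\nabla_r\phi,\phi)+\big(\partial_tM_0+\operatorname{div}(P\omega)\big)|\phi|^2,\\[1mm]
\mathcal E={}&w^2\big(a|\dot\phi|^2+s|\nabla\phi|^2+2M_1(\dot\phi,\phi)+(\partial_tM_1)|\phi|^2\big)-rP\,\frac{\partial_R(w^2)}R|\phi|^2 .\end{aligned}$$

### 3.2 The inner term

We claim that, pointwise,
$$\mathcal I\ge-\big(u_kt^{-2}+O(m^2)\big)|\phi|^2. \tag{13}$$

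By (1), the first line of $\mathcal I$ is at least
$$a|\dot\phi|^2+s|\nabla_r\phi|^2+\mu|y|^2+br^{-1}(y,J\phi).$$
For real $N_1,N_2$, add the expression
$$2\big(\dot\phi+J\nabla_r\phi+y+m\beta\phi,\ (N_1+JN_2)\phi\big),$$
which vanishes by (1). Completing the squares in $\dot\phi$, $\nabla_r\phi$ and $y$ costs $|\phi|^2$ times
$$\frac{(M_0+N_1)^2+N_2^2}a+\frac{(P+N_2)^2+N_1^2}s+\frac{N_1^2+(N_2+\frac b{2r})^2}\mu .$$
The minimum over $N_1,N_2$ is
$$\frac{M_0^2}{c_t}+\frac{\tilde P^2}{c_r}+\frac{b^2}{4(a+\mu)r^2},\qquad\tilde P=P-\frac\nu r.$$
The minimizers are $O(1/r)$, and $O(1/R)$ if $k=2$. Thus $\mathcal I\ge\big(\mathcal U-2m|N_1+iN_2|\big)|\phi|^2$, where
$$\mathcal U=\partial_tM_0-\frac{M_0^2}{c_t}+\operatorname{div}(\tilde P\omega)-\frac{\tilde P^2}{c_r}+\frac\varpi{r^2}.$$
The mass term costs at most $10^{-4}r^{-2}+O(m^2)$, with $R$ in place of $r$ if $k=2$.

Let $\Theta=n^2-Cn-S^2n'(C)$. Expanding,
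$$\begin{aligned}\Theta&=0.106841-0.045454C+0.112889C^2-0.07304C^3+0.0016C^4\\&\le0.107-C(0.045-0.113C+0.071C^2)\le0.107,\end{aligned}$$
because the last quadratic has negative discriminant. With $p=(1-Cn)/r$ and $z=r/R^2$, differentiation gives
$$\partial_tM_0-\frac{M_0^2}c=-\frac{c(2Cn+\Theta)}{R^2},\quad\operatorname{div}(p\omega)-p^2=\frac{2Cn}{R^2}-\frac{C^2\Theta}{r^2},\quad\operatorname{div}(z\omega)=\frac{3-2S^2}{R^2}.$$

For $k=0,1$ we have $\tilde P=(c-d)p+dz$. The terms containing $Cn$ cancel, leaving
$$\mathcal U\ge\frac{\varpi-0.107c}{r^2}-\frac{d'S^2-d}{R^2},\qquad d'=2d+\frac{d^2}{c-d}.$$
Here $\varpi-0.107c>10^{-4}$, which absorbs the mass term. The second term vanishes for $k=0$. For $k=1$,
$$C^2(d'S^2-d)\le\frac{(d'-d)^2}{4d'}<0.0206 .$$
Since $R^{-2}=C^2t^{-2}$, this proves (13) for $k=0,1$.

For $k=2$ we have $\tilde P=1.15z$. Using $n\le0.721+0.413C$,
$$-R^2\mathcal U\le\Big(\frac{c^2}{1.09}-c\Big)n^2+c(2Cn+0.107)-3.45C^2\le0.1896+1.8C-2.44C^2 .$$
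Finally,
$$C^2(0.19+1.8C-2.44C^2)\le C^2(0.73-0.94C^2)<0.142 .$$
This proves (13).

### 3.3 The outer and magnetic terms

In all three rows $a\ge0.8$ and $s\ge0.868$. Using $RM_1\le0.9934+0.4946C$, we find
$$R^2\Big(\frac{M_1^2}a-\partial_tM_1\Big)=\frac{(RM_1)^2}a+C\,RM_1-cS^2n'\le0.74+2.32C+1.3C^2\le0.868\,v_* .$$
Also
$$rP\le1.361-0.76C-0.39C^2\le0.868\,\Phi_* .$$
For $k=0,1$ this follows from $rP\le\nu+c-1.06\,Cn$ and $n\ge0.721+0.373C$. For $k=2$ it is the inequality $0.211-0.76C+0.76C^2\ge0$.

Completing the square in $\dot\phi$ and using (8), we obtain
$$\int\mathcal E\ge-\langle\phi,Q^{\rm out}_t\phi\rangle,\qquad Q_t^{\rm out}=0.868\,w(\Pi^2-V_t)_-w .$$

Suppose now that $\phi$ vanishes outside $\Omega$. Since $|\chi-\frac12|\le\frac12$, the magnetic matrix in (12) is at least $-\mathcal B_k$ on $\Omega$, where
$$\mathcal B_k=1_\Omega\Big[\tfrac b2|B|-\sigma\cdot\big((2-a)B+\tfrac b2B_\omega\,\omega\big)\Big].$$
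This matrix is independent of $t$ and commutes with $U$. It has at most two positive eigenvalues, each at most $\zeta|B|$. Put $Q_k=(\varepsilon\Pi^2-\mathcal B_k)_-$. Then (12) and (13) give
$$h_t[\phi]\ge-\big\langle\phi,\big(Q_t^{\rm out}+Q_k+u_kt^{-2}+O(m^2)\big)\phi\big\rangle, \tag{14}$$
and (3) gives
$$\operatorname{Tr}Q_k^{1/2}\le\frac{1.456}{8\pi}\,\zeta^2\varepsilon^{-3/2}\int_\Omega|B|^2 .$$

### 3.4 Conclusion

If $m=0$, put $\eta=1$. Otherwise choose real functions with $\eta^2+\tilde\eta^2=1$ and gradients $O(m)$, such that $\eta=1$ for $r\le1/m$ and $\eta=0$ outside $\Omega$. Expanding gives
$$h_t[\phi]\ge h_t[\eta\phi]+h_t[\tilde\eta\phi]-O(m^2)\|\phi\|^2 .$$
By (11), $h_t[\tilde\eta\phi]\ge-2.5m^2\|\phi\|^2$.

By (11) and (14), Lemma 5 therefore applies to $h_t+\eta Q_t^{\rm out}\eta+O(m^2)$, with $E=\Lambda$, the operators $\eta Q_k\eta$, and $u_3=2.5$. Multiplication by $\eta$ or $w$ does not increase singular values. So (4), (7), (9) and (10) yield
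$$\operatorname{Tr}\Gamma(D-W)\ge-0.868\cdot11.9\sum_jd_j^{-1}-c_B\int_\Omega|B|^2-O(mN),$$
where
$$c_B=\frac{1.456\sqrt2}{8\pi}\sum_{k=0}^2\zeta_k^2\varepsilon_k^{-3/2}\sqrt{u_{k+1}-u_k}\le0.08193\,(37.21+16.01+11.67)<5.32 .$$
Since $0.868\cdot11.9<12.7<\gamma^2/(8\alpha)$, the last term of (5) absorbs the sum over nuclei. This proves Theorem 1. ∎

*Proof of Corollary 3(c).* For $m>0$, (14) was applied only to the compactly supported spinor $\eta\phi$. The other steps use only $\phi\in\operatorname{dom}D\subset H^1_{\rm loc}$. Hence Theorem 1 holds for every smooth $A$, with no decay assumption.

In the Schrödinger representation of Fock space, the cutoff vector potential is multiplication by an almost surely smooth classical field. The projection in [LL] acts fibrewise, so Theorem 1 applies in each fibre. In our units, the local bound on the photon energy $H_f$ in [LL] reads
$$H_f\ge(8\pi\alpha)^{-1}\int_\Omega|B|^2-O(k_{\max}^4)|\Omega| .$$
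Since $|\Omega|=O(Km^{-3})$, the claim follows. ∎

## 4. A local inequality with the critical constant

Consider one centre, placed at the origin. Write $\nabla_4=(\partial_t,\nabla)$, and let $\iint$ denote integration over $t>0$, $x\in\mathbb R^3$. Put
$$g=1-\theta\cot\theta,\qquad H=\theta^2+g^2,\qquad G=\frac{\sqrt H}r,\qquad\kappa=\frac{\pi^2-4}{\pi^2+4}=0.4231\ldots$$
The function $RG$ depends only on $\theta$ and lies between two positive constants.

**Proposition 6.** Let $\Psi=e^{-tD}\psi$ be as in §2.2, and let $v=|\Psi|/G$. For every compactly supported Lipschitz function $\chi(R)\ge0$,
$$\begin{aligned}\iint\chi|\nabla_4\Psi|^2\ge{}&\gamma_c\int\chi\frac{|\psi|^2}r+(1+\kappa)\iint\frac{\chi'}R|\Psi|^2\\&+\iint\chi G^2\Big(\tfrac12|\partial_tv|^2+\tfrac12|\partial_rv|^2+\frac{0.06}{r^2}|\nabla_\omega v|^2\Big)\\&-O(1)\iint\chi\Big(|B|+\frac mR+m^2\Big)|\Psi|^2 .\end{aligned}$$

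*Proof.* We use the coordinates $s=\log R$, $\theta$, $\omega$, in which $dt\,dx=R^2r^2\,ds\,d\theta\,d\omega$. Write
$$f=r\Psi=Fu,\qquad F=\theta-Jg,\qquad Y=Tu,\qquad\Xi=\theta g'-g .$$
Then $F^*F=H$ and $|u|=v$. Direct differentiation gives
$$g''=\frac{2g}{S^2},\qquad F'=\frac{e^{-J\theta}F^*}S,\qquad F^*F'=\frac{H'}2-J\Xi . \tag{15}$$
For an orthonormal tangent frame $\tau_1,\tau_2$ on $\mathbb S^2$, the derivative of $J$ along $\tau_a$ is $e_a=-i\boldsymbol\alpha\cdot\tau_a$. The $e_a$ anticommute with $J$, and their spherical divergence is $-2J$.

*Step 1: expansion of the energy.* With respect to $ds\,d\theta\,d\omega$, the energy density is
$$|f_s|^2+|f_\theta|^2+S^{-2}|\nabla_\omega f|^2-\partial_s|f|^2-\partial_\theta(\cot\theta\,|f|^2).$$
Insert $f_\theta=Fu_\theta+F'u$ and $\nabla_af=F\nabla_au-ge_au$. Since $H''/2=1+g'^2+2g^2/S^2$, the density becomes
$$H\big(|u_s|^2+|u_\theta|^2+S^{-2}|\nabla_\omega u|^2\big)-\partial_s|f|^2+\partial_\theta\Big[\Big(\frac{H'}{2H}-\cot\theta\Big)|f|^2\Big]+\mathcal L, \tag{16}$$
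where
$$\mathcal L=-2\Xi\,(u_\theta,Ju)+\Xi'\,(Y,u)-2g^2S^{-2}(Y,Ju).$$
At $\theta=\pi/2$ we have $H'/(2H)=\pi/(1+\pi^2/4)=\gamma_c$. So the $\theta$-derivative in (16) produces the Coulomb term.

*Step 2: the Dirac equation.* By (1) and (15), the equation $(\partial_t+D)\Psi=0$ reads
$$e^{J\theta}F(u_s+Ju_\theta)+S^{-1}F^*Y+mR\beta Fu=0. \tag{17}$$
In particular $|Y|\le|u_s|+|u_\theta|+mR|u|$. Multiplying (17) by $F^*e^{-J\theta}$ and pairing with $u$ gives
$$\tfrac12\partial_s|f|^2-H(u_\theta,Ju)+\tfrac12H'(Y,u)+\Xi\,(Y,Ju)=O(mR|f|^2).$$
Subtract $2\kappa$ times this identity from $\mathcal L$. With $q=\Xi-\kappa H$ and $b_*=2(g^2+\kappa\Xi S^2)/H$, the result is
$$\mathcal L=-\kappa\,\partial_s|f|^2+\big[q'(Y,u)-2q(u_\theta,Ju)\big]-b_*HS^{-2}(Y,Ju)+O(mR|f|^2). \tag{18}$$
The choice of $\kappa$ makes $q(\pi/2)=0$.

*Step 3: integration over spheres.* Commuting the covariant $\theta$- and $\omega$-derivatives produces a term $O(R^2|B|)$. Integration by parts on $\mathbb S^2$ therefore gives
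$$\partial_\theta\int(Y,u)\,d\omega=\int\Big(2(Y,u_\theta)-2(u_\theta,Ju)+O(R^2|B||u|^2)\Big)d\omega .$$
Since $q$ vanishes at both endpoints and is $O(H)$, the square bracket in (18) may be replaced under the integral by
$$-2q(Y,u_\theta)+O(R^2|B||f|^2).$$
Furthermore, (1) and (2) give
$$-\int(Y,Ju)\,d\omega\ge-\int\big(|\nabla_\omega u|^2+r^2|B||u|^2\big)d\omega .$$

*Step 4: positivity.* The Taylor series $g=\theta^2/3+\theta^4/45+\cdots$ has positive coefficients. Hence $g^2/\theta^2$ and $\Xi/\theta^2$ are increasing, and on $(0,\pi/2]$,
$$0\le g^2/\theta^2\le4/\pi^2,\qquad 1/3\le\Xi/\theta^2\le1-4/\pi^2 .$$
It follows that $0.237\le\Xi/H\le0.595$, so $|q|\le0.19H$. It also follows that
$$0\le b_*\le2\,\frac{4/\pi^2+\kappa(1-4/\pi^2)}{1+4/\pi^2}<0.94 .$$
The bound on $|Y|$ from Step 2 now yields
$$|2q(Y,u_\theta)|\le0.38H\big(|u_s|+|u_\theta|+mR|u|\big)|u_\theta|\le\tfrac12H\big(|u_s|^2+|u_\theta|^2\big)+O(m^2R^2|f|^2).$$
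So, apart from the stated errors, the Coulomb term and $-(1+\kappa)\partial_s|f|^2$, we retain at least
$$H\big(\tfrac12|u_s|^2+\tfrac12|u_\theta|^2+0.06\,S^{-2}|\nabla_\omega u|^2\big).$$
Apply the diamagnetic inequality to $v=|u|$, multiply by $\chi$, and integrate, by parts in $s$.

All these terms are integrable, because they are controlled by $|\nabla_4\Psi|^2+(R^{-2}+|B|+m^2)|\Psi|^2$. There are no boundary contributions at $\theta=0$ or $R=0$, since $\Psi$ is bounded and in $H^1$, while $f=r\Psi$ and $q=O(\theta^2)$. ∎

## 5. Proof of Theorem 2

Let $\delta>0$ be a small universal constant, fixed below. Let $\ell_j$ be the largest $\ell\le d_j$ for which $\ell\int_{|x-X_j|<\ell}|B|^2\le\delta$. Either $\ell_j=d_j$ or equality holds. The balls are disjoint, so
$$\sum_j\ell_j^{-1}\le\sum_jd_j^{-1}+\delta^{-1}\int|B|^2. \tag{19}$$
We start from
$$\langle\psi,D\psi\rangle=\int_0^\infty\big(\|\partial_t\Psi\|^2+\|D\Psi\|^2\big)dt\ge\iint\mathfrak e,\qquad\mathfrak e=|\nabla_4\Psi|^2+(\Psi,\sigma\cdot B\,\Psi),$$
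and split $\mathfrak e=\chi\mathfrak e+w^2\mathfrak e$.

### 5.1 Near a nucleus

Scale to $\ell_j=1$. We claim that, with all integrals restricted to $R<1$,
$$\iint\chi\,\mathfrak e\ge\int\chi\Big(\frac{\gamma_c}r+0.0045\Big)|\psi|^2-\iint\Big(1.45\frac{\partial_R(w^2)}R+0.01\frac{w^2}{R^2}+O(m^2)\Big)|\Psi|^2. \tag{20}$$
We derive this from Proposition 6, using its gradient remainder for two purposes.

*The constant potential and the mass.* Let $\mathbf N$ be a vector field in the $(t,r)$-plane. Integrating $\operatorname{div}_4(\chi G^2v^2\mathbf N)$ and completing a square gives
$$\begin{aligned}\tfrac14\iint\chi G^2\big(|\partial_tv|^2+|\partial_rv|^2\big)\ge{}&\int_{t=0}\chi\mathbf N_t|\psi|^2+\iint\chi'\mathbf N_R|\Psi|^2\\&+\iint\chi\Big(\frac{\operatorname{div}_4(G^2\mathbf N)}{G^2}-4|\mathbf N|^2\Big)|\Psi|^2 .\end{aligned}$$
Take $\mathbf N=e\,\hat t+(3e+\lambda m)\hat R$, where $\hat t,\hat R$ are the unit coordinate vectors, $e=0.0045$, and $\lambda$ is a large constant.

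By (15), $|H'|\le2H/S$, so $|\partial_t\log G|\le1/R$. Also $\operatorname{div}_4(G^2\hat R)=G^2/R$. The last bracket is therefore at least
$$\frac{e+\lambda m}R-128e^2-8\lambda^2m^2\ge\frac{\lambda m}R-8\lambda^2m^2 .$$
Fix $\lambda$ so that this absorbs the $m/R$ error in Proposition 6.

At $t=0$ we have $\mathbf N_t=e$, and everywhere $\mathbf N_R\le4e+\lambda m$. Moreover $1+\kappa+4e<1.45$. Since $|\chi'|=O(w)$, we also have $\lambda m|\chi'|\le0.005w^2+O(m^2)$.

*The magnetic field.* Put $\varphi=R^{-15/16}\sqrt\chi\,v$. We have $|\nabla_4\sqrt\chi|=O(w)$. The weighted Hardy inequality
$$\iint R^{-31/8}\varphi_0^2\le256\iint R^{-15/8}|\nabla_4\varphi_0|^2,$$
applied to $\varphi_0=\sqrt\chi\,v$, therefore gives
$$\iint|\nabla_4\varphi|^2=O(\mathcal R),\qquad\mathcal R:=\iint\chi G^2|\nabla_4v|^2+\iint_{R<1}w^2|\Psi|^2 .$$
As $\varphi$ vanishes for $t\ge1$, also $\sup_t\|\varphi(t)\|_2^2=O(\mathcal R)$.

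Now $\chi|\Psi|^2=O(t^{-1/8}\varphi^2)$. Cauchy–Schwarz and the Gagliardo–Nirenberg inequality in $x$, followed by Hölder in $t$, give
$$\iint\chi|B||\Psi|^2\le O(\sqrt\delta)\int_0^1t^{-1/8}\|\nabla\varphi(t)\|_2^{3/2}\|\varphi(t)\|_2^{1/2}\,dt\le O(\sqrt\delta)\,\mathcal R .$$
For small enough $\delta$, all the magnetic terms are absorbed by the unused gradient remainder and by $0.005\iint w^2|\Psi|^2$. This proves (20).

### 5.2 The remaining energy

Rescale (20), sum over $j$, and use (6) together with $\gamma_c+0.13<1.04$. This gives
$$\begin{aligned}\langle\psi,(D-W)\psi\rangle\ge{}&\iint w^2\mathfrak e-1.04\int\frac{w^2|\psi|^2}r\\&-\iint\Big(1.45\frac{\partial_R(w^2)}R+0.01\frac{w^2}{R^2}+O(m^2)\Big)|\Psi|^2 .\end{aligned}$$
With $M_2=(1.04+0.4C)/R$, the boundary term equals $\iint\partial_t(w^2M_2|\Psi|^2)$. Expand this derivative and complete the square in $\partial_t\Psi$. The coefficients of $-w^2|\Psi|^2/R^2$ and of $-\partial_R(w^2)|\Psi|^2/R$ become, respectively,
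$$0.6916+1.872C+0.96C^2\le v_*,\qquad1.45-1.04C-0.4C^2\le\Phi_* .$$
By (7) and (8),
$$\operatorname{Tr}\Gamma(D-W)\ge\int_0^\infty\operatorname{Tr}\big[w\Gamma_tw\,(\Pi^2+\sigma\cdot B-V_t)\big]dt-O(mN).$$

Let $Q_t=(0.95\Pi^2-V_t)_-$. By (4) and (9),
$$\int_0^\infty\operatorname{Tr}(w\Gamma_tw\,Q_t)\,dt\le11.9\cdot0.95^{-3/2}\sum_j\ell_j^{-1}\le13\sum_j\ell_j^{-1}.$$
The form $\Pi^2+\sigma\cdot B-V_t+Q_t$ is bounded below both by $-(0.05\Pi^2+\sigma\cdot B)_-$ and by $-13/t^2$. Apply Lemma 5 with $E=1$ and density matrices $w\Gamma_tw$. Together with (3), it bounds the contribution of this form below by $-O(1)\int|B|^2$.

Using (19), we conclude that
$$\operatorname{Tr}\Gamma(D-W)\ge-13\sum_jd_j^{-1}-c_1\int|B|^2-c_0mN .$$
Since $\gamma_c^2/(8\alpha)>14$, (5) completes the proof of Theorem 2. ∎
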